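\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem*{thmA}{Theorem A}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{problem}{Problem}

\numberwithin{equation}{section}

\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{\,#1\mid#2\,\}}
\newcommand{\val}[1]{\lVert#1\rVert}
\newcommand{\two}{\mathbf{2}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\clp}{\textup{CLP}}
\newcommand{\Ca}{\textup{(C1)}}
\newcommand{\Cb}{\textup{(C2)}}
\newcommand{\jz}{$\set{\vee,0}$}
\newcommand{\jzh}{\jz-ho\-mo\-mor\-phism}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

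\title[Lifting embeddings of congruence semilattices]
{Lifting embeddings of congruence semilattices of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a distributive \jz-semilattice. T\r uma and Wehrung proved
that $S$ is a lattice exactly when, for every lattice $K$, every \jzh\
$\Conc K\to S$ is induced by a lattice homomorphism. They asked which
$S$ have this property for \emph{one-to-one} homomorphisms, and whether
such an $S$ must be a lattice.

We solve this problem, with no restriction on cardinalities. The
property is equivalent to two explicit conditions on the ordering
of~$S$. It holds for some semilattices that are not lattices, but it
holds for $S\times\two$ only if $S$ is a lattice.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Conc K$ denote the \jz-semilattice of compact congruences of a
lattice~$K$. A \jzh\ $\varphi\colon\Conc K\to S$ \emph{can be lifted}
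if there are a lattice $L$, a lattice homomorphism $f\colon K\to L$, and
an isomorphism $\alpha\colon\Conc L\to S$ with
$\varphi=\alpha\circ\Conc f$. For a one-element lattice $K$, this only
asks that $S\cong\Conc L$ for some $L$, which is the subject of the
Congruence Lattice Problem (\clp). Such an $L$ exists if $S$ is a
distributive lattice with zero (E.\,T. Schmidt \cite{Schm81}). It does
not exist for every distributive \jz-semilattice (F.~Wehrung
\cite{CLP}), even of size $\aleph_2$ (P.~R\r u\v zi\v cka \cite{Ruz}).

One says that $S$ satisfies \emph{$1$-\clp} if every \jzh\
$\Conc K\to S$, for every lattice $K$, can be lifted. This property is
described by two results, due to Wehrung \cite[Theorem~C]{Forc} and to
J.~T\r uma and Wehrung \cite[Theorem~A]{TuWe}, respectively.

\begin{theorem}\label{T:W}
Every distributive lattice with zero satisfies $1$-\clp.
\end{theorem}

\begin{theorem}\label{T:TW}
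Every distributive \jz-semilattice that satisfies $1$-\clp\ is a lattice.
\end{theorem}

The proof of Theorem~\ref{T:TW} uses homomorphisms with large kernels.
Let us say that $S$ satisfies \emph{$1$-\clp\ for embeddings} if every
one-to-one \jzh\ $\Conc K\to S$, for every lattice $K$, can be lifted.
Problem~1 of \cite{TuWe} asks which $S$ have this property, and it is
followed by the question whether they are all lattices. We know of no
earlier answer to either question.

Our main result (Theorem~A) answers both. Call a pair $\seq{a,b}$ of
elements of $S$ \emph{critical of order $0$} if $a\wedge b$ does not
exist. Call it \emph{critical of order $n+1$} if $a$ and $b$ are
incomparable, and $a\wedge b$ exists and is the join of a critical pair
of order $n$. A pair is \emph{critical} if it is critical of some finite
order. We prove that a distributive \jz-semilattice $S$ satisfies
$1$-\clp\ for embeddings if and only if the following conditions hold.
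\begin{itemize}
\item[\Ca] The join of every critical pair is comparable with every
element of $S$.
\item[\Cb] Whenever $a\wedge b$ does not exist, there is $q\leq a,b$ such
that, for every $x$ with $a\leq x<a\vee b$, the set
$\setm{v\in[q,b]}{a\vee v=x}$ has a least element.
\end{itemize}
Both conditions are vacuous in a lattice. They also hold in the
semilattice $D$ of \cite[Section~2]{TuWe}, so Theorem~\ref{T:W} extends,
for one-to-one maps, beyond lattices. On the other hand, one-to-one maps
suffice in Theorem~\ref{T:TW} as soon as $S$ is a nontrivial direct
product (Corollary~\ref{C:Prod}). The examples of Section~\ref{S:Ex} show
that neither \Cb\ nor the critical pairs of high order can be dispensed
with, even for countable $S$.

We work with the semilattice-valued measures of \cite{Forc,Amalg}, and,
as in \cite{Forc}, we evaluate them at prime ideals. However, the free
extensions used in \cite{Forc} require meets that $S$ may lack. We
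replace them by two constructions. The first one is a retract of a finite
product, in the spirit of the Boolean triples of G.~Gr\"atzer and
Wehrung \cite{GrWe} and of Schmidt's use of closure operators
\cite{Schm68}. The second one is a Boolean power with a modified measure.
We do not use Theorem~\ref{T:W}; Section~\ref{S:Tame} contains a short
proof of it, though not of the further properties of $L$ obtained in
\cite{Forc}. The idea of meeting the terms of a subdivision with
elements of a Boolean algebra, used throughout Section~\ref{S:Obs}, is
taken from \cite{TuWe}. Our Lemma~\ref{L:Tower} is an iterated form of
\cite[Lemma~1.1]{TuWe}, which was itself inspired by work of
H.~Dobbertin~\cite{Dobb}.

Throughout, $S$ is a distributive \jz-semilattice. We put
\[
(a]=\setm{x\in S}{x\leq a},\qquad Q(a,b)=(a]\cap(b].
\]
We use freely two standard facts, see \cite[Section~II.5]{GLT}. The
lattice of ideals of $S$ is distributive. Furthermore, $a\leq b$ if{f}
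every prime ideal containing $b$ contains $a$; here a proper ideal $P$ is
\emph{prime} if $Q(a,b)\subseteq P$ implies that $a\in P$ or $b\in P$.
A \emph{node} of $S$ is an element comparable with all elements of $S$.

\section{Measures and critical pairs}\label{S:Meas}

A \emph{measure} on a lattice $K$ is a map $\delta\colon K\times K\to S$
such that $\delta(x,y)=0$ whenever $x\leq y$, and
\begin{gather*}
\delta(x,z)\leq\delta(x,y)\vee\delta(y,z),\\
\delta(x\vee y,z)=\delta(x,z)\vee\delta(y,z),\qquad
\delta(x,y\wedge z)=\delta(x,y)\vee\delta(x,z).
\end{gather*}
We then call $K$ an \emph{$S$-measured lattice}. The rule
$\delta(x,y)=\varphi\Theta_K(x\wedge y,x)$ gives a bijection between
measures and \jzh s $\varphi\colon\Conc K\to S$, see
\cite[Section~3]{Amalg}. We say that $K$ is \emph{exact} if $\varphi$ is
an isomorphism. Thus lifting $\varphi$ amounts to finding an
\emph{isometric} (that is, measure-preserving) lattice homomorphism from
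$K$ to an exact $S$-measured lattice. By an \emph{extension} of $K$ we
mean a measured lattice with an isometric lattice embedding of $K$ into
it.

The \emph{value} of an interval $p=[x,y]$ is $\val{p}=\delta(y,x)$. A
\emph{subdivision} of $p$ is given by a finite chain from $x$ to $y$;
the values of its pieces have join $\val{p}$. In an exact lattice,
$\delta(x,y)=0$ implies $x\leq y$, and an interval of value at most
$a\vee b$ has a subdivision each of whose pieces has value at most $a$ or
at most $b$.

A map $g$ between measured lattices is \emph{contractive} if it is
order-preserving and $\delta(g(x),g(y))\leq\delta(x,y)$ for all $x$, $y$.
A finite product of measured lattices carries the join of the measures of
the coordinates. Lattice polynomials are contractive.

Denote by $E$ the set of all joins of critical pairs of $S$. So \Ca\ says
that $E$ consists of nodes. The members of a critical pair are
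incomparable; hence $0\notin E$ and, under \Ca, they do not belong to
$E$. For $s\in S$, we put
\[
J(s)=\bigcup\setm{(e]}{e\in E,\ e<s}.
\]

\begin{lemma}\label{L:Basic}
Assume \Ca, and let $s\in S$.
\begin{itemize}
\item[\textup{(a)}] If $\seq{a,b}$ is critical, then every node
$c<a\vee b$ satisfies $c<a$ and $c<b$.
\item[\textup{(b)}] Let $X\subseteq S$ be finite with
$\bigvee X\notin X\cap E$. Then each element of $X\cap E$ lies below an
element of $X\setminus E$.
\item[\textup{(c)}] The set $J(s)$ is empty or an ideal, and each element
outside $J(s)$ is an upper bound of $J(s)$.
\item[\textup{(d)}] Let $t,t'\notin J(s)$. If either $t\vee t'<s$ or
$t\vee t'=s\notin E$, then $t\wedge t'$ exists and does not belong to
$J(s)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $a\leq c$, then $b\leq c$ would give $a\vee b\leq c$, and
$c\leq b$ would give $a\leq b$. So $c<a$, and likewise $c<b$.

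(b) If the chain $X\cap E$ is nonempty, let $e$ be its largest element.
Some element of $X$ is not below $e$. It is then above $e$, and outside
$E$.

(c) is clear, as $E$ consists of nodes.

(d) We may assume that $t$ and $t'$ are incomparable. The hypotheses give
$t\vee t'\notin E$, so $\seq{t,t'}$ is not critical. Hence $t\wedge t'$
exists and is not in $E$. It is therefore strictly above every $e\in E$
with $e<s$.
\end{proof}

\begin{lemma}\label{L:Fork}
Assume \Ca. Let $\seq{a,b}$ be a critical pair, with join $e$. Then
\[
I=\setm{t\in S}{t\vee a<e}\quad\text{and}\quad
I'=\setm{t\in S}{t\vee b<e}
\]
are ideals, and every $t<e$ belongs to one of them.
\end{lemma}

\begin{proof}
Suppose that $x,y\in I$ and $x\vee y\vee a=e$. Write $b=x'\vee y'\vee q$,
with $x'\leq x$, $y'\leq y$, and $q\leq a$. One of the pairs
$\seq{a,x'}$, $\seq{a,y'}$ is critical. Indeed, if $a\wedge b$ does not
exist, this follows from $Q(a,b)=Q(a,x')\vee Q(a,y')\vee(q]$. If
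$a\wedge b=m\in E$, then one of $x'$, $y'$ is strictly above the node
$m$; it is incomparable with $a$, and its meet with $a$ is $m$. Say that
$\seq{a,x'}$ is critical. The node $a\vee x'$ is not below $b$, so it is
above $b$. Hence $a\vee x=e$, a contradiction. So $I$ is an ideal, and so
is $I'$ by symmetry.

Now let $t\leq e$ with $t\vee a=t\vee b=e$. Write $a=a'\vee q$ and
$b=b'\vee q'$, with $a',b'\leq t$ and $q,q'\in Q(a,b)$. Then $a'\nleq b$
and $b'\nleq a$. The pair $\seq{a',b'}$ is critical: if $a\wedge b$ does
not exist, use $Q(a,b)=Q(a',b')\vee(q\vee q']$; if $a\wedge b=m\in E$,
then $a',b'>m$, so $a'\wedge b'=m$. The node $a'\vee b'$ is below neither
$a$ nor $b$, so it is above both. Hence $t=e$.
\end{proof}

\begin{definition}
A measured lattice is \emph{tame at} $e\in E$ if each of its intervals of
value $e$ has a subdivision whose pieces have values less than $e$. It is
\emph{tame} if it is tame at every $e\in E$.
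\end{definition}

Tameness passes to intervals and to directed unions. It also passes to
finite products, since we may change one coordinate at a time.

\section{Lifting tame homomorphisms}\label{S:Tame}

In this section we assume that $S$ satisfies \Ca. The first lemma turns a
contractive map into an inclusion between principal congruences.

\begin{lemma}\label{L:Oper}
Let $K$ be a tame $S$-measured lattice, let $x\leq y$ and $u\leq v$ in
$K$, and let $g\colon K\to[u,v]$ be contractive, with $g(x)=u$ and
$g(y)=v$. Then $K$ has a tame extension $L$ such that
$\Theta_L(u,v)\subseteq\Theta_L(x,y)$.
\end{lemma}

\begin{proof}
Put $A=K\times K\times[x,y]\times[u,v]\times[u,v]$. Let $L$ be the set of
all $\seq{z,z',w,c,c'}\in A$ such that
\[
c\vee c'\leq g(z\vee w),\qquad z'\leq z\vee c',\qquad z'\wedge c\leq z.
\]
Define $r\seq{z,z',w,c,c'}=\seq{\bar z,\bar z',w,\bar c,\bar c'}$ by
\[
\bar c=c\wedge g(z\vee w),\quad\bar c'=c'\wedge g(z\vee w),\quad
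\bar z'=z'\wedge(z\vee\bar c'),\quad\bar z=z\vee(\bar z'\wedge\bar c).
\]
Then $r$ is contractive and fixes $L$ pointwise. Since $\bar z\geq z$, it
maps $A$ into $L$. Hence $L$ is a lattice, whose operations are those of
$A$ followed by $r$. The measure of $A$ restricts to a measure on $L$,
because, for $p,p',p''\in L$,
\[
\delta(r(p\vee p'),p'')\leq\delta(p\vee p',p'')
=\delta(p,p'')\vee\delta(p',p''),
\]
and dually. Applying $r$ to subdivisions in $A$ shows that $L$ is tame.
The map $\varepsilon\colon z\mapsto\seq{z,z,x,u,u}$ is an isometric
lattice embedding of $K$ into $L$.

Write $\equiv$ for the congruence
$\Theta_L(\varepsilon(x),\varepsilon(y))$, and compute in $L$. Joining
$\varepsilon(x)\equiv\varepsilon(y)$ with $\seq{x,x,y,v,v}$ gives
$\seq{x,x,y,v,v}\equiv\seq{y,y,y,v,v}$. Meeting this with
$\seq{y,y,x,v,v}$ gives
\[
\varepsilon(x)=r\seq{x,x,x,v,v}\equiv\seq{y,y,x,v,v}.
\]
Thus $\varepsilon(y)\equiv\seq{y,y,x,v,v}$. Abbreviate
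$\seq{z,z',y,c,c'}$ by $[z,z',c,c']$. Joining with $[y,y,u,u]$, we get
$[y,y,u,u]\equiv[y,y,v,v]$. For $k\in K$, meet with $[k,k,v,v]$ and then
join with $[k,k,u,u]$, to obtain
\begin{equation}\label{Eq:kk}
[k,k,u,u]\equiv[k,k,v,v].
\end{equation}
The element $m=[u,v,u,v]$ belongs to $L$. Meeting \eqref{Eq:kk} for $k=v$
with $m$, and joining \eqref{Eq:kk} for $k=u$ with $m$, we get
\[
[u,u,u,u]=r[u,v,u,u]\equiv m\equiv r[u,v,v,v]=[v,v,v,v].
\]
Finally, meeting with $\varepsilon(v)$ gives
$\varepsilon(u)\equiv\varepsilon(v)$.
\end{proof}

The second lemma supplies the contractive map.

\begin{lemma}\label{L:Power}
Let $K$ be a tame $S$-measured lattice, and let $x\leq y$ and $u\leq v$
in~$K$. Suppose that $s=\delta(y,x)$ does not belong to $E\cup\set{0}$,
and that $\delta(v,u)\leq s$. Then there are a tame extension $K'$ of $K$
and a contractive map $g$ from $K'$ to its interval $[u,v]$ such that
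$g(x)=u$ and $g(y)=v$.
\end{lemma}

\begin{proof}
Put $J=J(s)$ and $M=(s]\setminus J$. Then $s\in M$, and $M$ is closed
under binary joins and meets, by Lemma~\ref{L:Basic}(d). For
$N\subseteq S$, call a subset $U$ of $[x,y]$ \emph{$N$-closed} if
$z\in U$, $z'\in[x,y]$, and $\delta(z,z')\in N$ imply $z'\in U$. Let
$\cU$ be the set of all $J$-closed upper subsets of $[x,y]$ that contain
$y$ but not $x$. It is a closed subspace of $\two^{[x,y]}$. For a prime
ideal $P$ of $S$, let $\cU_P=\cU$ if $s\in P$, and let $\cU_P$ be the set
of $P$-closed members of $\cU$ otherwise.

Let $A$ and $B$ be finite subsets of $[x,y]$ with $y\in A$ and $x\in B$,
and put
\[
C(A,B)=\setm{U\in\cU}{A\subseteq U\text{ and }B\cap U=\varnothing}.
\]
Let $s\notin P$. By Lemma~\ref{L:Basic}(c), $P\cup J$ is an ideal. The set
$C(A,B)$ meets $\cU_P$ if{f} $\delta(a,b)\notin P\cup J$ for all $a\in A$
and $b\in B$. Indeed, the condition is clearly necessary, and if it holds,
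then
\[
\setm{z\in[x,y]}{\delta(a,z)\in P\cup J\text{ for some }a\in A}
\]
belongs to $C(A,B)\cap\cU_P$. Taking $A=\set{y}$ and $B=\set{x}$, we see
that $\cU_P\neq\varnothing$. Such a $P$ exists, as $s\neq0$, so
$\cU\neq\varnothing$.

If $C(A,B)\neq\varnothing$, then all the $\delta(a,b)$ belong to $M$, and
so does their meet. Every clopen subset of $\cU$ is a finite union of
sets $C(A,B)$. Hence for each nonempty clopen set $C$ there is
$\mu(C)\in M$ such that
\begin{equation}\label{Eq:mu}
C\cap\cU_P=\varnothing\ \Longleftrightarrow\ \mu(C)\in P,
\qquad\text{for every prime ideal }P\text{ with }s\notin P.
\end{equation}

Let $K'$ be the lattice of all locally constant maps $f\colon\cU\to K$
such that $\delta(f(U),f(U'))\leq s$ for all $U,U'\in\cU$. We identify
$K$ with the sublattice of constant maps. Write $f\leq_Pf'$ if
$\delta(f(U),f'(U))\in P$ for all $U\in\cU_P$.

Given $f,f'\in K'$, partition $\cU$ into nonempty clopen sets
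$C_1,\dots,C_n$ on which both maps are constant, and let $d_j$ be the
value of $\delta(f(U),f'(U))$ for $U\in C_j$. Then $d_i\leq d_j\vee s$
for all $i$, $j$. Applying distributivity to $d_1$ repeatedly, we find
$d\leq d_1,\dots,d_n$ with $d_1\leq d\vee s$. Hence $d_j=d\vee r_j$ for
some $r_j\leq s$. The meet $r_j\wedge\mu(C_j)$ exists: it is $r_j$ if
$r_j\in J$, and it belongs to $M$ otherwise. Put
\[
\delta'(f,f')=d\vee\bigvee_{j=1}^n\bigl(r_j\wedge\mu(C_j)\bigr).
\]
For every prime ideal $P$,
\begin{equation}\label{Eq:leqP}
f\leq_Pf'\ \Longleftrightarrow\ \delta'(f,f')\in P.
\end{equation}
Indeed, if $s\in P$, both sides say that $d\in P$. If $s\notin P$, use
\eqref{Eq:mu} and the fact that some $C_j$ meets $\cU_P$. By
\eqref{Eq:leqP}, $\delta'$ does not depend on the choices made. Checking
the axioms at each $P$, we see that it is a measure on $K'$ that extends
$\delta$. The formula for $\delta'$ also yields
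\begin{equation}\label{Eq:Bounds}
\delta'(f,f')\leq\bigvee_jd_j\leq\delta'(f,f')\vee s,\qquad
\text{and }\delta'(f,f')=\bigvee_jd_j\text{ if }\delta'(f,f')\in J.
\end{equation}

We prove that $K'$ is tame. Let $[f,f']$ have value $e\in E$; so $e$ is a
node distinct from $s$. Whether $e<s$ or $e>s$, \eqref{Eq:Bounds} shows
that each interval $[f(U),f'(U)]$ of $K$ has value at most $e$, so it has
a subdivision into pieces of value less than $e$. If $e<s$, pass from $f$
to $f'$ along these subdivisions, changing the map on one $C_j$ at a time.
The intermediate maps belong to $K'$, and each step has value less
than~$e$. If $e>s$, take such a subdivision $c_0\leq\dots\leq c_m$ for a
single $U$, and put $f_i=(f\vee c_i)\wedge f'$. The intervals $[f,f_0]$
and $[f_m,f']$ have value at most $s$, and each $[f_i,f_{i+1}]$ has value
less than $e$.

Finally, for $f\in K'$ and $U\in\cU$, put
\[
g(f)(U)=\begin{cases}
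v,&\text{if }(f(U)\vee x)\wedge y\in U,\\
u,&\text{otherwise.}
\end{cases}
\]
This defines an element $g(f)$ of the interval $[u,v]$ of $K'$. The map
$g$ is order-preserving, $g(x)=u$, and $g(y)=v$. Moreover, $f\leq_Pf'$
implies $g(f)\leq_Pg(f')$: if $s\in P$, because $\delta(v,u)\in P$, and
if $s\notin P$, because the members of $\cU_P$ are $P$-closed. By
\eqref{Eq:leqP}, $g$ is contractive.
\end{proof}

\begin{proposition}\label{P:Tame}
Assume \Ca. Every tame $S$-measured lattice $K$ has an isometric
homomorphism to an exact $S$-measured lattice $L$ with
$|L|\leq|K|+|S|+\aleph_0$.
\end{proposition}

\begin{proof}
A two-element chain whose value is not in $E$ is tame. We iterate, with
unions at limit stages, the product with such chains and the
constructions of Lemmas \ref{L:Power} and~\ref{L:Oper}. None of them
increases an infinite cardinality. We obtain a tame extension of $K$, of
size at most $|K|+|S|+\aleph_0$, with the following properties.
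\begin{enumerate}
\item For all $s_1,\dots,s_n\in S\setminus E$, there is a chain
$z_0\leq\dots\leq z_n$ with $\delta(z_i,z_{i-1})=s_i$ for all $i$.
\item If $u\leq v$, $x\leq y$, and
$\delta(v,u)\leq\delta(y,x)\notin E\cup\set{0}$, then
$\Theta(u,v)\subseteq\Theta(x,y)$.
\end{enumerate}
Let $L$ be its quotient by the congruence $\delta(x,y)=\delta(y,x)=0$.
Then $L$ is tame and satisfies (1) and (2), the latter now also for
$\delta(y,x)=0$. Let $\alpha\colon\Conc L\to S$ correspond to the measure
of $L$. Each element of $E$ is a join of two elements outside $E$, so
$\alpha$ is surjective by (1).

Call an interval \emph{plain} if its value is not in $E$. An interval of
value $e\in E$ has a subdivision into pieces of value less than $e$. By
Lemma~\ref{L:Basic}(b) and (2), the plain pieces generate the same
congruence as the whole interval. So every compact congruence of $L$ is
generated by finitely many plain intervals.

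It remains to consider plain intervals $[u,v]$ and $[x_i,y_i]$, for
$1\leq i\leq n$, with $\delta(v,u)\leq\bigvee_i\delta(y_i,x_i)$. Write
$\delta(v,u)=\bigvee_is_i$, with $s_i\leq\delta(y_i,x_i)$. By
Lemma~\ref{L:Basic}(b), we may replace by $0$ those $s_i$ that belong to
$E$. Take a chain as in (1). Using (2) twice, we get
\[
\Theta_L(u,v)\subseteq\Theta_L(z_0,z_n)=\bigvee_i\Theta_L(z_{i-1},z_i)
\subseteq\bigvee_i\Theta_L(x_i,y_i).
\]
Hence $\alpha$ is an order-embedding, thus an isomorphism.
\end{proof}

If $S$ is a lattice, then $E=\varnothing$, and Proposition~\ref{P:Tame}
gives Theorem~\ref{T:W}.

\section{Two obstructions}\label{S:Obs}

In this section we assume that $S$ satisfies $1$-\clp\ for embeddings,
and we derive \Ca\ and \Cb. Proposition~\ref{P:Tame} allows us to test
$S$ with homomorphisms that are not one-to-one, as follows.

\begin{lemma}\label{L:Test}
Let $T$ be a \jz-subsemilattice of $S$ which, in its own right, is
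distributive and satisfies \Ca. Let $B$ be a $T$-measured lattice that is
tame with respect to $T$. Then $B$ has an isometric homomorphism to an
exact $S$-measured lattice.
\end{lemma}

\begin{proof}
Proposition~\ref{P:Tame} maps $B$ isometrically to an exact $T$-measured
lattice $K$. The associated homomorphism
$\Conc K\cong T\hookrightarrow S$ is one-to-one, so it can be lifted.
\end{proof}

In both applications $B$ is a Boolean algebra, with the measure
$\delta(X,Y)=\mu(X\setminus Y)$ given by a \jzh\ $\mu\colon B\to T$. For
an interval $p=[s,t]$ and an element $z$ of a measured lattice, we put
$p\wedge z=[s\wedge z,t\wedge z]$. Observe that
$\val{p\wedge z}\leq\val{p}$, and that
$\val{p\wedge z}=\bigvee_i\val{p_i\wedge z}$ if $p$ is subdivided into
pieces $p_i$.

\begin{lemma}\label{L:Tower}
For $k\leq n$, let $b^k_0$ and $b^k_1$ be incomparable elements of $S$,
with join~$e_k$. Suppose that $b^k_0\wedge b^k_1=e_{k-1}$ for $0<k\leq n$.
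Let $\kappa$ be a limit ordinal, and let $\seq{c_\alpha\mid\alpha<\kappa}$
be a strictly increasing sequence in $Q(b^0_0,b^0_1)$ with $c_0=0$. Let
$a_0\geq b^n_0$ and $a_1\geq b^n_1$, and suppose that one of the following
holds:
\begin{itemize}
\item[\textup{(a)}] $n=0$, and the $c_\alpha$ have no upper bound in
$Q(a_0,a_1)$;
\item[\textup{(b)}] $n>0$, $a_0\wedge a_1=e_{n-1}$, and the $c_\alpha$
have no upper bound in $Q(b^0_0,b^0_1)$.
\end{itemize}
Then $a_0\vee a_1=e_n$.
\end{lemma}

\begin{proof}
Suppose that $a=a_0\vee a_1>e_n$. Put
\[
T=\setm{c_\alpha}{\alpha<\kappa}\cup
\setm{b^k_0,b^k_1,e_k}{k\leq n}\cup\set{a}.
\]
This is a well-founded \jz-subsemilattice of $S$. It is distributive,
because each of its elements is a finite join of join-prime elements of
$T$. Its only incomparable pairs are the $\set{b^k_0,b^k_1}$. So the joins
of its critical pairs are $e_0,\dots,e_n$, and it satisfies \Ca.

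Define recursively sets $\Omega_k$, for $k\leq n+1$, and cardinals
$\lambda_k$, for $k\leq n$, by
\[
\Omega_k=\prod_{j<k}(\lambda_j\times\kappa),\qquad
\lambda_k=\bigl(|S|^{|\Omega_k|}+|\kappa|\bigr)^+,
\]
and put $\Omega=\Omega_{n+1}$. The \emph{height} of
$w=\seq{\seq{\xi_j,\alpha_j}\mid j<k}\in\Omega_k$ is
$\hgt(w)=\min_{j<k}\alpha_j$, read as $\kappa$ for $k=0$. Let $[w]$ be the
set of elements of $\Omega$ that extend~$w$. For $k\leq n$,
$\xi<\lambda_k$, and $h\colon\lambda_k\to\kappa$, put
\[
U_{k,\xi}=\setm{w\in\Omega}{w_k\in\set{\xi}\times\kappa},\qquad
V_{k,h}=\setm{w\in\Omega}{w_k\text{ lies on the graph of }h}.
\]
The height is at most $h(\xi)$ on $U_{k,\xi}\cap V_{k,h}$.

We define ideals $N(t)$ of the Boolean algebra $B=\mathcal{P}(\Omega)$,
for $t\in T$. Let $N(c_\alpha)$ consist of the sets on which the height is
at most $\alpha$, and write $N(e_{-1})$ for
$\bigcup_{\alpha<\kappa}N(c_\alpha)$. Let $N(b^k_0)$ be generated by
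$N(e_{k-1})$ and all the $U_{k,\xi}$, and let $N(b^k_1)$ be generated by
$N(e_{k-1})$ and all the $V_{k,h}$. Put
$N(e_k)=N(b^k_0)\vee N(b^k_1)$ and $N(a)=B$. Then $N$ is
order-preserving, and $N(b^k_0)\cap N(b^k_1)=N(e_{k-1})$. Hence, for
$X\in B$, there is a least $t\in T$ with $X\in N(t)$. Denote it by
$\mu(X)$. The map $\mu$ is a \jzh, and $\mu(\set{w})=c_{\hgt(w)}$ for
$w\in\Omega$. By the definition of $N(e_k)$, the associated measure is
tame.

By Lemma~\ref{L:Test}, $B$ maps isometrically to an exact $S$-measured
lattice $L$. We use the same names for elements of $B$ and for their
images, and all intervals below are subintervals of
$[\varnothing,\Omega]$ in $L$. Thus $\val{p\wedge X}\leq\mu(X)$ for all
such $p$ and all $X\in B$.

Put $a^k_\ell=b^k_\ell$ for $k<n$, and $a^n_\ell=a_\ell$. Put
$R_0=Q(a^0_0,a^0_1)$ and $R_{k+1}=(a^k_0\vee a^k_1]$. By assumption, the
$c_\alpha$ have no upper bound in $R_0$, and $Q(a^k_0,a^k_1)=R_k$ for all
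$k\leq n$. Call $W\subseteq\Omega_k$ \emph{high} if, for each
$\alpha<\kappa$, it has an element of height at least $\alpha$.

\begin{claim}
Let $k\leq n+1$, and let $\Pi$ be a finite set of intervals with values in
$R_k$. There are $q\in R_0$ and a high set $W\subseteq\Omega_k$ such that
$\val{p\wedge[w]}\leq q$ for all $p\in\Pi$ and all $w\in W$.
\end{claim}

\begin{proof}[Proof of Claim]
For $k=0$, take $W=\Omega_0$ and $q=\bigvee_{p\in\Pi}\val{p}$. Assume the
statement for $k\leq n$, and let $\Pi$ have values in $R_{k+1}$. Since $L$
is exact, we may assume after subdividing that $\Pi=\Pi_0\cup\Pi_1$, where
$\val{p}\leq a^k_\ell$ for $p\in\Pi_\ell$. For $\xi<\lambda_k$, define
$\beta_\xi\colon\Omega_k\to S$ by
\[
\beta_\xi(w)=\bigvee_{p\in\Pi_1}\val{p\wedge U_{k,\xi}\wedge[w]}.
\]
By the choice of $\lambda_k$, there is $H\subseteq\lambda_k$ of size
$\lambda_k$ on which $\xi\mapsto\beta_\xi$ is constant. Pick $\eta\in H$,
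and pick $h\colon\lambda_k\to\kappa$ that maps $H$ onto $\kappa$. The
intervals
\[
p\wedge U_{k,\eta}\quad(p\in\Pi_1)\qquad\text{and}\qquad
p\wedge V_{k,h}\quad(p\in\Pi_0)
\]
have values in $Q(a^k_0,a^k_1)=R_k$. Let $q$ and $W$ be given by the
induction hypothesis for these intervals. Let $W'\subseteq\Omega_{k+1}$
consist of all $w'=w^\frown\seq{\xi,h(\xi)}$, for $w\in W$ and $\xi\in H$.
Then $W'$ is high, and $[w']=[w]\cap U_{k,\xi}\cap V_{k,h}$. Therefore
\begin{align*}
\val{p\wedge[w']}&\leq\beta_\xi(w)=\beta_\eta(w)\leq q
&&\text{for }p\in\Pi_1,\\
\val{p\wedge[w']}&\leq\val{p\wedge V_{k,h}\wedge[w]}\leq q
&&\text{for }p\in\Pi_0.\qedhere
\end{align*}
\end{proof}

Apply the Claim to $k=n+1$ and the single interval
$[\varnothing,\Omega]$. We get $q\in R_0$ such that
$c_{\hgt(w)}=\mu(\set{w})\leq q$ for all $w$ in a high set. So $q$ is an
upper bound of all the $c_\alpha$, a contradiction.
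\end{proof}

\begin{lemma}\label{L:C1}
The semilattice $S$ satisfies \Ca.
\end{lemma}

\begin{proof}
If $a_0\wedge a_1$ does not exist, then the ideal $Q(a_0,a_1)$ has no
maximal element. By transfinite recursion, it contains a strictly
increasing sequence of limit length, starting at $0$, with no upper bound
in $Q(a_0,a_1)$. We first prove that, for such a pair and for any
$c\in S$,
\begin{equation}\label{Eq:Up}
c\nleq a_0\vee a_1\ \Longrightarrow\ a_1\leq a_0\vee c.
\end{equation}
Indeed, if $c\nleq a_0\vee a_1$, then Lemma~\ref{L:Tower}(a), applied to
$\seq{a_0,a_1}\leq\seq{a_0\vee c,a_1}$, shows that our sequence has an
upper bound $r\in Q(a_0\vee c,a_1)$. Since $r\notin Q(a_0,a_1)$ and
$a_0\nleq a_1$, the elements $a_0$ and $r$ are incomparable. Applying the
same lemma to $\seq{a_0,r}\leq\seq{a_0,a_1}$, we get
$a_1\leq a_0\vee r\leq a_0\vee c$.

Now we show, by induction on $n$, that the join of a critical pair of
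order $n$ is a node. Let $n=0$, and let $c\nleq a_0\vee a_1$. By
\eqref{Eq:Up} and its symmetric form, $a_\ell=d_\ell\vee q_\ell$ with
$d_\ell\leq c$ and $q_\ell\in Q(a_0,a_1)$, for $\ell<2$. Since
$Q(a_0,a_1)=Q(d_0,d_1)\vee(q_0\vee q_1]$, the meet $d_0\wedge d_1$ does not
exist. Moreover, $d_1\nleq a_0=d_0\vee a_0$. Applying \eqref{Eq:Up} to the
pair $\seq{d_0,d_1}$ and the element $a_0$, we get
$a_0\leq d_0\vee d_1\leq c$. Similarly, $a_1\leq c$.

Let $\seq{b_0,b_1}$ be critical of order $n>0$. By the induction
hypothesis, $m=b_0\wedge b_1$ is a node. Every pair of incomparable
elements with meet $m$ is the last term of a sequence of pairs as in
Lemma~\ref{L:Tower}(b). If $m<u\leq b_1$, that lemma, applied to
$\seq{b_0,u}\leq\seq{b_0,b_1}$, gives $b_1\leq b_0\vee u$, whence
$b_1\leq m\vee u=u$. So $b_1$ covers $m$. Now let $c\in S$ with
$b_1\nleq c$. Then $Q(c,b_1)\subseteq(m]$, so
$(b_0\vee c)\wedge b_1=m$. The lemma, applied to
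$\seq{b_0,b_1}\leq\seq{b_0\vee c,b_1}$, gives $c\leq b_0\vee b_1$. The same
holds if $b_0\nleq c$. Hence $b_0\vee b_1$ is a node.
\end{proof}

\begin{lemma}\label{L:C2}
The semilattice $S$ satisfies \Cb.
\end{lemma}

\begin{proof}
Suppose that \Cb\ fails at $\seq{a,b}$. Put $e=a\vee b$, $Q=Q(a,b)$, and
$J=J(e)$. For each $q\in Q$, choose $x_q$ with $a\leq x_q<e$ such that
\[
V_q=\setm{v\in[q,b]}{a\vee v=x_q}
\]
has no least element. By distributivity, $V_q\neq\varnothing$.

By Lemma~\ref{L:C1}, the results of Section~\ref{S:Meas} apply; in
particular, $a\notin J$. We first observe that $Q\not\subseteq J$. Indeed,
let $v\in V_0$. If $v\leq a$, then $x_0=a$ and $0$ is the least element of
$V_0$, which is excluded. So $v\notin J$. By Lemma~\ref{L:Basic}(d), the
meet $q_0=a\wedge v$ exists and belongs to $Q\setminus J$. Put
$Q_0=\setm{q\in Q}{q\geq q_0}$ and
\[
T=\set{0,e}\cup\setm{t\in S}{t\geq q_0\text{ and }t\vee a<e}.
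\]
By Lemmas \ref{L:Fork} and \ref{L:Basic}(d), $T$ is a \jz-subsemilattice
of $S$ and a bounded distributive lattice. It contains $a$, and it
contains $x_q$ and $V_q$ for every $q\in Q_0$.

Let $X$ consist of distinct symbols $o$, $z_q$ for $q\in Q_0$, and $y_g$
for $g\in\prod_{q\in Q_0}V_q$. Define $d\colon X\times X\to T$ by
$d(i,i)=d(o,i)=0$ and
\begin{align*}
d(y_g,i)&=a&&\text{for }i\neq y_g,\\
d(z_q,y_g)&=g(q),\\
d(z_q,i)&=x_q&&\text{for all other }i\neq z_q.
\end{align*}
The triangle inequality for $d$ follows from $a\vee g(q)=x_q$.

Let $B$ be the algebra of clopen subsets of $\two^X$. For a prime ideal
$P$ of $T$, let $\cU_P$ be the set of all $U\subseteq X$ such that
$i\in U$ and $d(i,j)\in P$ imply $j\in U$. For finite $A,A'\subseteq X$,
some $U\in\cU_P$ contains $A$ and avoids $A'$ if{f}
$\bigwedge\setm{d(i,j)}{i\in A,\ j\in A'}\notin P$, the empty meet being
$e$. So each $C\in B$ determines an element $\mu(C)$ of $T$ such that
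$C\cap\cU_P=\varnothing$ if{f} $\mu(C)\in P$, for all $P$. The map $\mu$
is a \jzh. If we identify $i\in X$ with $\setm{U\subseteq X}{i\in U}$, the
associated measure extends $d$.

As $T$ has no critical pairs, Lemma~\ref{L:Test} maps $B$ isometrically to
an exact $S$-measured lattice $L$. In $L$, the images of the elements of
$X$ lie in the interval $[o,1]$, where $1$ is the image of the unit of
$B$. This interval has value at most $a\vee b$. Subdivide it into pieces
of value at most $a$ or at most $b$, and let $\Pi$ be the set of those of
the second kind. For $z\in[o,1]$, put
$\nu(z)=\bigvee_{p\in\Pi}\val{p\wedge z}$. Then, for $z,z'\in[o,1]$,
\[
\nu(z)\leq b,\qquad \nu(z)\leq\delta(z,o)\leq a\vee\nu(z),\qquad
\nu(z)\leq\nu(z')\vee\delta(z,z').
\]
The last inequality follows from
$\val{p\wedge z}\leq\delta(z,z')\vee\val{p\wedge z\wedge z'}$.

Thus $r_q=\nu(z_q)\vee q$ belongs to $V_q$, for every $q\in Q_0$. Since it
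is not a least element of $V_q$, we can choose $g(q)\in V_q$ with
$r_q\nleq g(q)$. For this $g$, we have $\nu(y_g)\leq a,b$, so
$q=q_0\vee\nu(y_g)$ belongs to $Q_0$. But then
\[
r_q\leq\nu(y_g)\vee\delta(z_q,y_g)\vee q=q\vee g(q)=g(q),
\]
a contradiction.
\end{proof}

\section{Characterization of the semilattices with $1$-\clp\ for
embeddings}\label{S:Main}

It remains to reduce one-to-one homomorphisms to tame ones. This is where
\Cb\ is used.

\begin{lemma}\label{L:Split}
Assume \Ca\ and \Cb. Let $\seq{a,b}$ be a critical pair, with join $e$.
Put $J=J(e)$, $I=\setm{t}{t\vee a<e}$, and $R=I\cup\setm{t}{t\geq e}$.
There are \jzh s $\rho,\sigma\colon R\to S$ such that, for all $t\in R$,
\begin{itemize}
\item[\textup{(a)}] $\rho(t)\vee\sigma(t)=t$;
\item[\textup{(b)}] $\rho(e)=a$ and $\sigma(e)=b$, while
$\rho(t)=\sigma(t)=t$ if $t>e$;
\item[\textup{(c)}] $\rho(t)\in J$ implies $\rho(t)=t$, and
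$\sigma(t)\in J$ implies $\sigma(t)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{L:Fork}, $I$ is an ideal. It suffices to define \jzh s
$\rho\colon I\to(a]$ and $\sigma\colon I\to(b]$ that satisfy (a) and (c),
and to extend them by (b). Recall from Lemma~\ref{L:Basic}(a) that
$J\subseteq Q(a,b)$ and $a,b\notin J$.

For $t\in I$, put $\rho(t)=t\wedge a$. This is $t$ if $t\in J$. Otherwise
it exists and lies outside $J$, by Lemma~\ref{L:Basic}(d). By
distributivity, $\rho$ preserves joins.

There is $q\leq a,b$ such that, for each $t\in I$, the set
$\setm{v\in[q,b]}{a\vee v=a\vee t}$ has a least element $\tau(t)$. If
$a\wedge b$ does not exist, this is \Cb. Otherwise take $q=a\wedge b$; by
distributivity, the set then has exactly one element. Note that
$\tau(t)\in I$.

Let $v\in[q,b]$ with $t\leq a\vee v$. Write $t=t_1\vee t_2$, with
$t_1\leq a$ and $t_2\leq v$. Then $\tau(t)\leq t_2\vee q\leq v$. So
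$\tau(t)$ is the least $v\in[q,b]$ with $t\leq a\vee v$, and hence $\tau$
preserves binary joins. Taking $v=\tau(t)$, we also see that
$\tau(t)=t_2\vee q$ for some $t_2\leq t$.

Put $N(t)=Q(t,\tau(t))$. For $t,t'\in I$, with $t_2$ as above,
\[
Q(t',\tau(t))=Q(t',t_2)\vee Q(t',q)\subseteq N(t)\vee N(t'),
\]
and symmetrically. Hence $N(t\vee t')=N(t)\vee N(t')$. By
Lemma~\ref{L:Basic}(d), either $N(t)\subseteq J$, or $N(t)$ is principal
with generator outside $J$. Let $\sigma(t)$ be $0$ in the first case, and
that generator in the second. By Lemma~\ref{L:Basic}(c), $\sigma$ is a
\jzh, and (c) holds. Finally, $t\leq a\vee\tau(t)$ gives
$(t]=(\rho(t)]\vee N(t)$. If $N(t)\subseteq J$, then
$N(t)\subseteq Q(t,a)=(\rho(t)]$. So (a) holds in both cases.
\end{proof}

\begin{lemma}\label{L:Taming}
Assume \Ca\ and \Cb. Let $K$ be an $S$-measured lattice whose associated
homomorphism $\varphi\colon\Conc K\to S$ is one-to-one. Then $K$ has a
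tame extension of size at most $|K|+|S|+\aleph_0$.
\end{lemma}

\begin{proof}
For a measured lattice $N$, let $T(N)$ be the subsemilattice of $S$
generated by the values of its measure. Say that $N$ is \emph{one-sided}
at a critical pair $\seq{a,b}$ if $t\vee a<a\vee b$ for every $t\in T(N)$
with $t<a\vee b$.

Suppose that $K$ is not tame at $e\in E$, and let $[x,y]$ witness this. If
$e=t\vee t'$ with $t,t'\in T(K)$ less than $e$, then, as $\varphi$ is
one-to-one, $\Theta_K(x,y)=\varphi^{-1}(t)\vee\varphi^{-1}(t')$. This
yields a subdivision of $[x,y]$ into pieces of value at most $t$ or at
most $t'$, a contradiction. So $\setm{t\in T(K)}{t<e}$ is closed under
joins. By Lemma~\ref{L:Fork}, this set is contained in one of the two
ideals attached to any critical pair with join $e$. Hence $K$ is one-sided
at some critical pair with join $e$.

\begin{claim}
Let $N$ be one-sided at a critical pair $\seq{a,b}$, with join $e$. Then
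$N\times N$ carries a measure that makes it an extension $N'$ of $N$,
tame at $e$. Furthermore, $N'$ is tame at every element of $E$ at which
$N$ is tame, and one-sided at every critical pair with join other than
$e$ at which $N$ is one-sided.
\end{claim}

\begin{proof}[Proof of Claim]
We use the notation of Lemma~\ref{L:Split}. Since $e$ is a node,
$T(N)\subseteq R$. Put
\[
\delta'(\seq{z_0,z_1},\seq{z'_0,z'_1})=
\rho\delta(z_0,z'_0)\vee\sigma\delta(z_1,z'_1).
\]
This is a measure, and the diagonal embedding is isometric by (a). Each
interval of $N'$ splits into two pieces, along each of which only one
coordinate varies. Their values are $\rho(t_0)$ and $\sigma(t_1)$, where
$t_0$ and $t_1$ are the values of the corresponding intervals of $N$. If
$\rho(t_0)\vee\sigma(t_1)=e$, then $t_0,t_1\leq e$ by (b), so the two
pieces have values at most $a$ and $b$. Hence $N'$ is tame at $e$.

Let $N$ be tame at $e'\neq e$, and suppose that one of the two pieces has
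value $e'$. The corresponding interval of $N$ also has value $e'$; this
follows from (b) if $e'>e$, and from (c) if $e'<e$. Subdivide it in $N$.
As $\rho$ and $\sigma$ do not increase values, $N'$ is tame at $e'$.

Let $N$ be one-sided at $\seq{a',b'}$, with join $e'\neq e$, and let
$t\in T(N')$ with $t<e'$. Write $t=\rho(t_0)\vee\sigma(t_1)$, with
$t_0,t_1\in T(N)$. If $e'<e$, then $t\in J$, so $t=t_0\in T(N)$ by (c). If
$t>e$, then $t=t_0\vee t_1\in T(N)$ by (b). In the remaining case
$t\leq e<e'$, so $t\leq a'$ by Lemma~\ref{L:Basic}(a). In all cases,
$t\vee a'<e'$.
\end{proof}

Well-order the elements of $E$ at which $K$ is not tame, and choose for
each of them a critical pair with that join at which $K$ is one-sided.
Apply the Claim to these pairs in turn, taking unions at limit stages.
Tameness at a given element and one-sidedness at a given pair both pass
to directed unions. So the construction can be carried out, and it ends
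with a tame extension of $K$ of the required size.
\end{proof}

\begin{thmA}
For a distributive \jz-semilattice $S$, the following are equivalent:
\begin{itemize}
\item[\textup{(i)}] For every lattice $K$ and every one-to-one \jzh\
$\varphi\colon\Conc K\to S$, there are a lattice $L$, a lattice
homomorphism $f\colon K\to L$, and an isomorphism
$\alpha\colon\Conc L\to S$ with $\varphi=\alpha\circ\Conc f$.
\item[\textup{(ii)}] $S$ satisfies \Ca\ and \Cb.
\end{itemize}
When these hold, $L$ can be chosen of size at most $|K|+|S|+\aleph_0$.
\end{thmA}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is given by Lemmas \ref{L:C1}
and~\ref{L:C2}. The converse and the bound follow from
Lemma~\ref{L:Taming} and Proposition~\ref{P:Tame}.
\end{proof}

In particular, lattices can be recognized by one-to-one maps alone.

\begin{corollary}\label{C:Prod}
Let $S$ and $S'$ be distributive \jz-semilattices, with $S'\neq\set{0}$.
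If $S\times S'$ satisfies $1$-\clp\ for embeddings, then $S$ is a lattice.
Hence $S$ is a lattice if{f} $S\times\two$ satisfies $1$-\clp\ for
embeddings.
\end{corollary}

\begin{proof}
If $a,b\in S$ have no meet, then neither have $\seq{a,0}$ and $\seq{b,0}$.
Their join is incomparable with $\seq{0,s'}$, for any $s'\neq0$, so \Ca\
fails in $S\times S'$. Conversely, if $S$ is a lattice, then so is
$S\times\two$, and Theorem~A applies.
\end{proof}

\section{Countable examples}\label{S:Ex}

Let $D=\omega\cup\set{a_0,a_1,\infty}$ be the semilattice of
\cite[Section~2]{TuWe}, in which $a_0$ and $a_1$ are incomparable upper
bounds of the chain $\omega$, with join $\infty$. For a semilattice $S$
with unit and a finite distributive lattice $B$, let $S\dotplus B$ be
obtained by putting $B$ on top of $S$ and identifying the unit of $S$ with
the zero of $B$. Put $D_0=D$ and $D_{n+1}=D_n\dotplus\two^2$. In these
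semilattices, and in the $D_n\dotplus\two^3$, every element is a finite
join of join-prime elements. So they are all distributive.

\begin{corollary}\label{C:D}
For every $n<\omega$, the semilattice $D_n$ satisfies $1$-\clp\ for
embeddings, although it is not a lattice. The semilattice
$D_n\dotplus\two^3$ does not satisfy $1$-\clp\ for embeddings, although
it satisfies \Cb\ and the joins of its critical pairs of order at most $n$
are nodes.
\end{corollary}

\begin{proof}
In both cases, $\set{a_0,a_1}$ is the only pair with no meet. Condition
\Cb\ holds with $q=0$, since $\infty$ covers $a_0$ and $a_1$. For
$1\leq k\leq n$, the only critical pair of order $k$, up to symmetry,
consists of the two atoms of the $k$-th square, and its join is a node.
The semilattice $D_n$ has no other critical pairs. In
$D_n\dotplus\two^3$, two atoms of $\two^3$ form a critical pair of order
$n+1$ whose join is not a node. Now apply Theorem~A.
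\end{proof}

\begin{example}
Condition \Ca\ does not imply \Cb. Let $\Gamma=[0,1]\cap\mathbb{Q}$, and
let $A$ be the sublattice $(\Gamma\times\two)\setminus\set{\seq{0,1}}$ of
$\Gamma\times\two$. In $A^\omega\times\two\times\two$, let $V$ be the set
of all $\seq{v,0,0}$ where $v$ has finite support. Put
\[
a=\seq{\overline{\seq{1,0}},1,0},\qquad b=\seq{\overline{\seq{1,1}},0,1},
\]
where the bar denotes a constant sequence, and let
\[
S=V\cup\setm{a\vee v}{v\in V}\cup\set{b,a\vee b}.
\]
This is a countable \jz-subsemilattice, with unit $a\vee b$. Two elements
whose join is not the unit lie together in one of the ideals
$V\cup(a\vee V)$ and $V\cup\set{b}$, which are distributive lattices.
Moreover, each element of $S$ is the join of an element of $\set{0,a}$ and
an element of $(b]$. It follows that $S$ is distributive. The pairs with
no meet are the $\set{a\vee v,b}$, for $v\in V$, and their join is the
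unit. So there are no other critical pairs, and \Ca\ holds.

Let $q\leq a,b$. Then $q\in V$; pick $n$ outside its support. Let
$w\in V$ have $n$-th entry $\seq{1,1}$ and all other entries zero. Every
$v\in[q,b]$ with $a\vee v=a\vee w$ belongs to $V$ and has $n$-th entry
$\seq{r,1}$, for some $r>0$. Replacing $r$ by $r/2$ gives a smaller such
element. So \Cb\ fails, and $S$ does not satisfy $1$-\clp\ for embeddings.
\end{example}

\section{Open problems}

The lattices used in the proof of Lemma~\ref{L:Tower} are large, and their
size grows with the order of the critical pair.

\begin{problem}
For $n<\omega$, what is the least size of a lattice $K$ with a one-to-one
\jzh\ $\Conc K\to D_n\dotplus\two^3$ that cannot be lifted?
\end{problem}

By \cite[Theorem~C]{Forc}, the lattice $L$ of Theorem~A can be chosen
relatively complemented when $S$ is a lattice. Our construction gives no
such information.

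\begin{problem}
Suppose that every one-to-one \jzh\ $\Conc K\to S$, for every lattice $K$,
can be lifted with $L$ relatively complemented. Must $S$ be a lattice?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Dobb}
H. Dobbertin, \emph{Vaught measures and their applications in lattice
theory}, J. Pure Appl. Algebra \textbf{43} (1986), 27--51.

\bibitem{GLT}
G. Gr\"atzer, \emph{General Lattice Theory}, second edition,
Birkh\"auser, Basel, 1998.

\bibitem{GrWe}
G. Gr\"atzer and F. Wehrung, \emph{Proper congruence-preserving extensions
of lattices}, Acta Math. Hungar. \textbf{85} (1999), 175--185.

\bibitem{Ruz}
P. R\r u\v zi\v cka, \emph{Free trees and the optimal bound in Wehrung's
theorem}, Fund. Math. \textbf{198} (2008), 217--228.

\bibitem{Schm68}
E.\,T. Schmidt, \emph{Zur Charakterisierung der Kongruenzverb\"ande der
Verb\"ande}, Mat. \v Casopis Sloven. Akad. Vied \textbf{18} (1968), 3--20.

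\bibitem{Schm81}
E.\,T. Schmidt, \emph{The ideal lattice of a distributive lattice with $0$
is the congruence lattice of a lattice}, Acta Sci. Math. (Szeged)
\textbf{43} (1981), 153--168.

\bibitem{TuWe}
J. T\r uma and F. Wehrung, \emph{Unsolvable one-dimensional lifting
problems for congruence lattices of lattices}, Forum Math. \textbf{14}
(2002), 483--493; arXiv:math/0501377.

\bibitem{Amalg}
F. Wehrung, \emph{Join-semilattices with two-dimensional congruence
amalgamation}, Colloq. Math. \textbf{93} (2002), 209--235;
arXiv:math/0501372.

\bibitem{Forc}
F. Wehrung, \emph{Forcing extensions of partial lattices}, J. Algebra
\textbf{262} (2003), 127--193; arXiv:math/0501378.

\bibitem{CLP}
F. Wehrung, \emph{A solution to Dilworth's congruence lattice problem},
Adv. Math. \textbf{216} (2007), 610--625; arXiv:math/0601059.

\end{thebibliography}

\end{document}
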